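# Evolutionary Stability in Multi-Player Games: Existence Is ∃∀ℝ-Complete from Four Players On

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether a symmetric game has an evolutionarily stable strategy (ESS). With two players it is $\Sigma_2^{\mathsf P}$-complete. For more players, Blanc and Hansen placed it in $\exists\forall\mathbb R$ and left open its exact complexity, and even its $\exists\mathbb R$-hardness. They asked the same about locally superior strategies (LSS). We show that both problems are $\exists\forall\mathbb R$-complete for every fixed number $m\ge4$ of players, even if all players receive the same payoff. We also show that with three players the two problems coincide and the outer real quantifier can be replaced by a Boolean one. The bound of four is therefore optimal unless these two kinds of quantifier are equally powerful.

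## 1 Introduction

Evolutionary stability asks whether a population that follows some strategy can repel a small group of mutants [Maynard Smith and Price, 1973]. The classical model lets individuals meet in pairs. Cooperative hunting, public goods and teams of identical artificial agents involve larger groups, and the concept has been extended to them [Palm, 1984; Broom et al., 1997]. Unlike a symmetric Nash equilibrium, an ESS may fail to exist, so the first computational question is whether there is one.

For two players, the work of Etessami and Lochbihler [2008] and Nisan [2006] led to Conitzer's [2019] proof of $\Sigma_2^{\mathsf P}$-completeness. For more players, the best known bounds are due to Blanc and Hansen [2021]. The problem lies in $\exists\forall\mathbb R$, and with five players it is hard for the subclass $\exists^{\mathrm D}\forall\mathbb R$, in which the outer quantifier is Boolean. They left the gap open and named an obstacle. Citing Accinelli et al. [2019], they state that every ESS is isolated, which suggests that choosing an ESS is a discrete choice.

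Our running example shows that isolation fails under the standard definition, which is also theirs. Take four players with three actions and a common payoff. Let the expected payoff, when everyone plays $z$, be
$$\Psi(z)=-\big(2(z_1^2+z_2^2+z_3^2)-(z_1+z_2+z_3)^2\big)^2. \tag{1}$$
The maximizers of $\Psi$ form the circle inscribed in the strategy triangle. A mutant pulls the population along a straight line, and every line leaves the circle at once. Hence *every point of the circle is an ESS* (Lemma 1). We use such curved sets to let the population choose arbitrary real numbers.

For LSS the obstacle is real, because an LSS is always isolated. We overcome it by showing that a true $\exists\forall$ sentence has a witness at a regular zero of an explicit quadratic system. Table 1 lists our results.

| Players | An ESS exists | An LSS exists | A given strategy is an ESS / LSS |
|---|---|---|---|
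| 2 | $\Sigma_2^{\mathsf P}$-complete [Conitzer, 2019] | same problem | coNP-complete [Etessami and Lochbihler, 2008; Nisan, 2006] |
| 3 | $\Sigma_2^{\mathsf P}$-hard†, **in $\exists^{\mathrm D}\forall\mathbb R$** (Thm. 3) | same problem (Lemma 5) | coNP-hard†, in $\forall\mathbb R$† |
| $\ge4$ | **$\exists\forall\mathbb R$-complete** (Thm. 1) | **$\exists\forall\mathbb R$-complete** (Thm. 2) | **$\forall\mathbb R$-complete** (Cor. 1) |

*Table 1: Bold entries are new, and their hardness parts hold for games with a common payoff. † Blanc and Hansen [2021], who also proved the bottom right entry for five players.*

Our reduction adapts the method of Tewolde et al. [2024, Sections 3.2 and 5.1] for equilibrium existence under imperfect recall. They treat a game as a polynomial, pack all variables of a quantifier block into one simplex, and enforce the encoding with a quartic penalty. An outside option of value zero then decides whether play reaches a part of the game that has no equilibrium. Their penalty pushes strategies towards a finite set. Ours vanishes on a curved set, and one simplex holds both quantifier blocks.

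Section 2 gives the background. Sections 3 and 4 treat ESS and LSS, and Section 5 treats three players. Complete proofs are in the appendices.

## 2 Symmetric Games and Evolutionary Stability

**Definition 1.** A *symmetric $m$-player game* consists of a finite action set $S$ and payoffs $u(a_1;a_2,\dots,a_m)$ to a player who plays $a_1$, invariant under permuting $a_2,\dots,a_m$. It is a *partnership game* if $u$ is invariant under permuting all $m$ arguments.

**Strategies.** A strategy is a point of the simplex $\Delta(S)$. We extend $u$ multilinearly to $\mathbb R^S$ and write $u(\tau;z^{m-1})$ for the payoff of $\tau$ when all others play $z$. For strategies $\sigma$ and $\tau$, put $\tau_\varepsilon=(1-\varepsilon)\sigma+\varepsilon\tau$.

**Definition 2.** A strategy $\sigma$ is an *ESS* if for each strategy $\tau\ne\sigma$ there is $\varepsilon_\tau>0$ such that
$$u(\sigma;\tau_\varepsilon^{m-1})>u(\tau;\tau_\varepsilon^{m-1})\qquad\text{for all }0<\varepsilon<\varepsilon_\tau .$$
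It is an *LSS* if $u(\sigma;z^{m-1})>u(z;z^{m-1})$ for all strategies $z\neq\sigma$ in some neighborhood of $\sigma$.

Taking $z=\tau_\varepsilon$ shows that every LSS is an ESS. The converse holds for two players [Hofbauer et al., 1979] and fails for four [Milchtaich, 2008].

**Polynomials.** A partnership game has a *payoff form* $\Psi(z)=u(z;z^{m-1})$, a homogeneous polynomial of degree $m$. In the language of Tewolde et al., $\Psi$ is the utility of one absentminded player who visits a single information set $m$ times.

**Lemma 1.** *For fixed $m$, every rational form $\Psi$ of degree $m$ is the payoff form of a partnership game that can be computed in polynomial time. In this game:*

1. *$\sigma$ is an ESS if and only if, for each $\tau\ne\sigma$, we have $\Psi(\tau_\varepsilon)<\Psi(\sigma)$ for all small $\varepsilon>0$.*
2. *$\sigma$ is an LSS if and only if $(z-\sigma)\cdot\nabla\Psi(z)<0$ for all strategies $z\ne\sigma$ near $\sigma$.*

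Both conditions depend only on the values of $\Psi$ on $\Delta(S)$. Multiplying a quartic form by $(\sum_a z_a)^{m-4}$ thus gives an $m$-player game with the same ESSs and LSSs.

**Computational Considerations.** The number $m$ is fixed, and a game is given by its table of rational payoffs. The problems ∃ESS and ∃LSS ask whether a strategy of the respective kind exists. IsESS and IsLSS ask whether a given rational strategy is of that kind. Reductions are polynomial-time many-one.

**Complexity Classes.** The class $\exists\forall\mathbb R$ consists of the problems that reduce to deciding a sentence $\exists x\in\mathbb R^n\,\forall y\in\mathbb R^n\,\varphi(x,y)$, where $\varphi$ is a Boolean combination of polynomial inequalities with integer coefficients. Keeping only one block gives $\exists\mathbb R$ or $\forall\mathbb R$. Restricting $x$ to $\{0,1\}^n$ gives $\exists^{\mathrm D}\forall\mathbb R$. We have
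$$\Sigma_2^{\mathsf P}\cup\forall\mathbb R\ \subseteq\ \exists^{\mathrm D}\forall\mathbb R\ \subseteq\ \exists\forall\mathbb R ,$$
and the last class lies in the counting hierarchy [Meiburg, 2026]. It is not known whether $\exists\mathbb R\subseteq\exists^{\mathrm D}\forall\mathbb R$.

**Proposition 1** (Blanc and Hansen, 2021). *∃ESS and ∃LSS are in $\exists\forall\mathbb R$. IsESS and IsLSS are in $\forall\mathbb R$.*

## 3 Evolutionarily Stable Strategies

### 3.1 A Normal Form

We reduce from the following problem.

**Proposition 2** (Schaefer and Štefankovič, 2024, revised version, building on Jungeblut et al., 2024). *It is $\exists\forall\mathbb R$-complete to decide sentences $\exists x\in[-1,1]^n\,\forall y\in[-1,1]^n\,\varphi(x,y)$ in which $\varphi$ is built from strict polynomial inequalities with $\wedge$ and $\vee$.*

Throughout, $\pi$ is the projection of a vector onto its first $n$ coordinates, and *quadratic* means of degree at most two. For a system $q=(q_j)_j$ of quadratic polynomials in $N\ge n$ variables, define
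$$W=\{w\in[-1,1]^N: q(w)=0\},\qquad \Omega=[-1,1]^n\setminus\pi(W).$$
We call the points of $\Omega$ *witnesses*.

**Lemma 2.** *From a sentence as in Proposition 2 one can compute in polynomial time a quadratic system $q$ with integer coefficients such that:*

1. *the sentence is true if and only if $\Omega\ne\emptyset$;*
2. *$\pi(W)$ contains the boundary of $[-1,1]^n$;*
3. *the variables come in pairs $(w_i,w_i')$, and each $w_i^2+w_i'^2-1$ belongs to $q$.*

### 3.2 Residents, Mutants and an Exit

**Encoding a cube.** Let $A_d=\{0\}\cup\{i^+,i^-:1\le i\le d\}$. For $p\in\mathbb R^{A_d}$, let $s(p)$ be the sum of its entries, and abbreviate $p_i=p_{i^+}-p_{i^-}$ for $i\geq1$. We embed $[-1,1]^d$ into $\Delta(A_d)$ by the injective affine map
$$\operatorname{enc}(x)_0=\frac1{d+1},\qquad \operatorname{enc}(x)_{i^\pm}=\frac{1\pm x_i}{2(d+1)}.$$
The *forms of* a quadratic system $g$ on $\mathbb R^d$ are the quadratic forms
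$$s(p)\,(p_{i^+}+p_{i^-}-p_0)\quad(1\le i\le d),\qquad p_0^2\,g_j(p_1/p_0,\dots,p_d/p_0)\quad(\text{all } j).$$
If $p\ge0$ is nonzero, the first group vanishes exactly when $p$ is a positive multiple of some $\operatorname{enc}(x)$. The second group then vanishes exactly when $g(x)=0$.

**The game.** Besides $q$, take a quadratic system $g$ in $k\ge n$ variables, and let
$$V=\{x\in[-1,1]^k:g(x)=0\}.$$
There are three kinds of actions:

- *resident* actions $A_k$, played with probabilities $p$;
- *mutant* actions, a disjoint copy of $A_N$, played with probabilities $y$;
- an *exit* action, played with probability $e$.

Let $R_j(p)$ be the forms of $g$, and let $M_j(y)$ be the forms of $q$. The penalty is the quartic form
$$P(p,y,e)=\sum_jR_j(p)^2+\sum_jM_j(y)^2+\sum_{i=1}^n(p_0y_i-p_iy_0)^2+\big(s(p)\,e\big)^2. \tag{2}$$
We call $p_0y_i-p_iy_0$ the *link forms* and $s(p)e$ the *exit form*.

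Finally, give the exit and each mutant action an identical twin, so that $e$ and the entries of $y$ are total probabilities of twin pairs. This device is due to Conitzer [2019], and Blanc and Hansen use it too. Let $\Gamma(g,q)$ be the partnership game with payoff form $-P$, padded to $m\ge4$ players as after Lemma 1. Write $\sigma_x$ for the strategy with $p=\operatorname{enc}(x)$, $y=0$ and $e=0$.

**Lemma 3.** *The ESSs of $\Gamma(g,q)$ are exactly the strategies $\sigma_x$ such that $x\in V$, $\pi(x)\in\Omega$, and $V$ contains no nondegenerate segment with endpoint $x$.*

No ESS can use an action that has a twin, so these actions play the role of the subgame without equilibrium. A population that pays a positive penalty is invaded by the exit. A population $\sigma_x$ that pays none is invaded by any mutant that encodes a point of $W$ above $\pi(x)$.

### 3.3 Deciding ESS Existence

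It remains to choose a set $V$ that covers the cube and contains no segment. Like the circle in (1), a paraboloid will do.

**Theorem 1.** *For every fixed $m\ge4$, ∃ESS is $\exists\forall\mathbb R$-complete. Hardness holds for partnership games.*

In the games that we construct, the ESSs correspond one-to-one to the witnesses.

## 4 Locally Superior Strategies

The games of Theorem 1 have no LSS, since none of their ESSs is isolated. Even an isolated zero of a penalty need not be locally superior. For example, $(b-a^2)^2+a^6$ has a negative radial derivative along $b=\frac32a^2$ near the origin. We therefore ask for more. Call a zero $x$ of $g$ *regular* if the Jacobian $Dg(x)$ is injective.

**Lemma 4.** *If $x\in V$ is a regular zero of $g$ and $\pi(x)\in\Omega$, then $\sigma_x$ is an LSS of $\Gamma(g,q)$.*

The case $n=k=0$ lowers the number of players in Blanc and Hansen's verification result from five to four.

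**Corollary 1.** *For every fixed $m\ge4$, IsESS and IsLSS are $\forall\mathbb R$-complete. Hardness holds for pure strategies in partnership games.*

### 4.1 Regular Witnesses

A system of polynomial size has at most exponentially many regular zeros, while $\Omega$ may have doubly exponentially small diameter. So a grid fixed in advance cannot be relied on to meet $\Omega$, and the system must be built from $q$.

**Proposition 3.** *Given $q$ as in Lemma 2, one can compute in polynomial time a quadratic system $g$ in $k\geq n$ variables with the following property. If $\Omega\ne\emptyset$, then $g$ has a regular zero $x\in[-1,1]^k$ with $\pi(x)\in\Omega$.*

The proof looks for a witness that lies as far from $\pi(W)$ as possible. Such a point is held in place by at most $n+1$ nearest points, which gives polynomial equations. A generic linear tilt leaves finitely many candidate witnesses, and a second tilt yields a nondegenerate solution. Repeated squaring supplies both tilts.

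The ingredients come from the critical point method [Basu et al., 2006], from genericity results for tilted semialgebraic problems [Drusvyatskiy et al., 2016], and from the use of doubly exponential constants as generic points [Koiran, 1999].

### 4.2 Deciding LSS Existence

**Theorem 2.** *For every fixed $m\ge4$, ∃LSS is $\exists\forall\mathbb R$-complete. Moreover, it is $\exists\forall\mathbb R$-hard to distinguish partnership games that have an LSS from those that have no ESS.*

Hardness therefore extends to every stability concept that lies between LSS and ESS.

## 5 The Special Case of Three Players

With three players, the payoff of an action is only quadratic in the population strategy. This rules out examples such as (1).

**Lemma 5.** *In a symmetric three-player game, every ESS is an LSS.*

Furthermore, a three-player game has at most one ESS with any given support, an observation that goes back to Broom et al. [1997]. This alone does not remove the real existential quantifier, because the ESS may be irrational, and one must still check that a guessed support has a candidate at all.

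We define, for each support, a system of inequalities that *always* has a solution. If an ESS with this support exists, then every solution names it. A universal quantifier over the solutions can then stand in for the existential one. The argument uses convexity of the region in which a quadratic vector field is monotone, in the spirit of Ahmadi and Zhang's [2022] analysis of cubic polynomials.

**Theorem 3.** *For $m=3$, ∃ESS and ∃LSS are in $\exists^{\mathrm D}\forall\mathbb R$.*

Thus Theorems 1 and 2 do not extend to three players unless $\exists\forall\mathbb R=\exists^{\mathrm D}\forall\mathbb R$. The three-player problem is not even $\exists\mathbb R$-hard unless $\exists\mathbb R\subseteq\exists^{\mathrm D}\forall\mathbb R$.

## 6 Conclusion

Deciding whether a multi-player game has an evolutionarily stable strategy is as hard as deciding any $\exists\forall$ sentence over the reals, and four players with a common payoff suffice. The same holds for locally superior strategies, although these are isolated. Blanc and Hansen's suggestion that the choice of an ESS might be discrete is correct for three players. For four or more, it would force $\exists\forall\mathbb R=\exists^{\mathrm D}\forall\mathbb R$.

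We have not determined the exact complexity of the three-player problem. It lies between $\Sigma_2^{\mathsf P}$ and $\exists^{\mathrm D}\forall\mathbb R$, and the proof of Theorem 3 suggests a connection to semidefinite feasibility.

## A On Section 2

**Lemma 1 (restated).** *Every form $\Psi$ of degree $m$ defines a partnership game. Its ESSs are the strict local maxima of $\Psi$ along every feasible ray, and its LSSs are the strategies near which $\Psi$ has a negative radial derivative.*

*Proof.* Let $u(a_1;a_2,\dots,a_m)$ be the coefficient of $z_{a_1}\cdots z_{a_m}$ in $\Psi$, divided by the number of distinct orderings of $a_1,\dots,a_m$. This partnership game has payoff form $\Psi$, and
$$m\,u(v;z^{m-1})=v\cdot\nabla\Psi(z)\qquad\text{for all }v,z\in\mathbb R^S.$$
Taking $v=z-\sigma$ proves part 2. Taking $v=\tau-\sigma$ gives
$$\frac{d}{d\varepsilon}\Psi(\tau_\varepsilon)=m\big(u(\tau;\tau_\varepsilon^{m-1})-u(\sigma;\tau_\varepsilon^{m-1})\big).$$
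For small $\varepsilon>0$, the polynomial $\Psi(\tau_\varepsilon)-\Psi(\sigma)$ and its derivative have the same sign, namely that of its lowest nonzero coefficient, or both vanish identically. This proves part 1. ∎

## B On Section 3

**Lemma 2 (restated).** *A sentence as in Proposition 2 reduces to the question whether $\Omega\neq\emptyset$, where $\pi(W)$ contains the boundary of the cube and the variables are paired by circle equations.*

*Proof.* The formula $\varphi$ defines an open set and $y$ ranges over a compact set. So the points $x$ that satisfy $\forall y\,\varphi$ form a relatively open subset of the cube. If this subset is nonempty, it contains an interior point. We may therefore replace $\varphi$ by $\varphi\wedge\bigwedge_i(1-x_i^2>0)$.

The negation $\neg\varphi$ is built with $\wedge$ and $\vee$ from atoms $t\le0$. Replace each atom by its term $t$, each $\wedge$ by $\max$, and each $\vee$ by $\min$. This gives an expression $T$ such that $\neg\varphi$ is equivalent to $T\le0$.

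Introduce a variable for each subexpression of $T$. Sums, differences and products are described by quadratic equations. With new variables $c$ and $d$, the condition $v=\max(a,b)$ is described by
$$v=a+c^2,\qquad v=b+d^2,\qquad cd=0.$$
For $\min$, change the signs of $c^2$ and $d^2$. Finally, describe $T\le0$ by $T+c^2=0$ with one more variable.

When $x$ and $y$ lie in the cube, all new variables are bounded by a computable integer of polynomial bit length. Rescale them into $[-1,1]$ and clear denominators. Give every variable $w_i$, including those of $x$ and $y$, a new partner $w_i'$ with $w_i^2+w_i'^2=1$. List the variables of $x$ first. Then
$$\pi(W)=\{x\in[-1,1]^n:\exists y\in[-1,1]^n\ \neg\varphi(x,y)\},$$
and all three claims follow. ∎

**Lemma 3 (restated).** *The ESSs of $\Gamma(g,q)$ are the $\sigma_x$ with $x\in V$ and $\pi(x)\in\Omega$ such that no nondegenerate segment in $V$ has endpoint $x$.*

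*Proof.* **Twins.** Suppose $\sigma$ puts mass on an action with a twin. Moving this mass to the twin leaves $P$ constant along a segment, so $\sigma$ is not an ESS by Lemma 1. Hence every ESS has the form $\sigma=(p,0,0)$.

Merging twins is a linear map from the strategy simplex onto the simplex of triples $(p,y,e)$. Such a $\sigma$ is the only preimage of its image. We may thus check both conditions of Lemma 1 in the merged coordinates.

**The exit.** Let $\tau$ be the exit action. Then
$$P(\tau_\varepsilon)=(1-\varepsilon)^4P(\sigma)+(1-\varepsilon)^2\varepsilon^2 .$$
If $P(\sigma)>0$, this is smaller than $P(\sigma)$ for small $\varepsilon>0$. So every ESS has $P(\sigma)=0$, which means that $\sigma=\sigma_x$ for some $x\in V$.

**Segments.** Fix $x\in V$. Along any segment, $P$ is a nonnegative polynomial. By Lemma 1, $\sigma_x$ is an ESS if and only if there is no $\tau\ne\sigma_x$ such that $P$ vanishes on the whole segment from $\sigma_x$ to $\tau$.

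If $\pi(x)=\pi(w)$ for some $w\in W$, then $\tau=(0,\operatorname{enc}(w),0)$ gives such a segment. If $V$ contains a segment from $x$ to some $x'\ne x$, then $\tau=\sigma_{x'}$ gives one. So both conditions of the lemma are necessary.

Conversely, let $\pi(x)\in\Omega$, and suppose that $P$ vanishes on the segment to $\tau=(p',y',e')\ne\sigma_x$. For $0<\varepsilon<1$, the resident part of $\tau_\varepsilon$ is nonzero. The exit form therefore gives $e'=0$. The forms $R_j$ show that the resident part is a positive multiple of $\operatorname{enc}(x(\varepsilon))$ for some $x(\varepsilon)\in V$, and $x(\varepsilon)\to x$ as $\varepsilon\to0$.

Suppose $y'\ne0$. The forms $M_j$ show that $y'$ is a positive multiple of $\operatorname{enc}(w)$ for some $w\in W$. The link forms give $\pi(x(\varepsilon))=\pi(w)$. In the limit, $\pi(x)=\pi(w)$, which contradicts $\pi(x)\in\Omega$.

So $y'=0$ and $\tau_\varepsilon=\sigma_{x(\varepsilon)}$. Since $\operatorname{enc}$ is affine and injective, the points $x(\varepsilon)$ trace a nondegenerate segment in $V$ with endpoint $x$. ∎

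**Theorem 1 (restated).** *For fixed $m\ge4$, ∃ESS is $\exists\forall\mathbb R$-complete, even for partnership games.*

*Proof.* Membership is Proposition 1. For hardness, take $q$ from Lemma 2, where we may assume $n\ge1$. Let $k=n+1$, and let $g$ be the single polynomial
$$n\,x_{n+1}-\sum_{i=1}^nx_i^2.$$
Then $V$ is the graph of a strictly convex function from $[-1,1]^n$ to $[0,1]$. It contains no nondegenerate segment, and $\pi$ maps it bijectively onto the cube. By Lemma 3, the ESSs of $\Gamma(g,q)$ correspond one-to-one to the points of $\Omega$. The game can be written down in polynomial time by Lemma 1. ∎

## C On Section 4

### C.1 On Local Superiority

**Lemma 4 (restated).** *If $x\in V$ is a regular zero of $g$ and $\pi(x)\in\Omega$, then $\sigma_x$ is an LSS.*

*Proof.* Put $\sigma=\sigma_x$ and $p^*=\operatorname{enc}(x)$. As in the proof of Lemma 3, we work with twins merged. Let $z=(p,y,e)$ be a strategy near $\sigma$. Write
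$$p=\lambda p^*+\delta,\qquad\text{where }\lambda=s(p)\in[3/4,1]\text{ and }s(\delta)=0 .$$
Let $h$ range over the quadratic forms whose squares appear in (2). By Euler's identity,
$$D:=\tfrac12(z-\sigma)\cdot\nabla P(z)=\sum_h h(z)\big(2h(z)-\sigma\cdot\nabla h(z)\big).$$
By Lemma 1, we must show that $D>0$ for $z\ne\sigma$.

**The contribution of each form.** A form $M_j$ contributes $2M_j(y)^2$. For every other form we can write
$$h(z)=\lambda\ell_h+Q_h,\qquad \sigma\cdot\nabla h(z)=\ell_h,$$
with the following values.

- For $h=R_j$: $\ell_h=\nabla R_j(p^*)\cdot\delta$ and $Q_h=R_j(\delta)$. This uses $R_j(p^*)=0$.
- For a link form $h(p,y)$: $\ell_h=h(p^*,y)$ and $Q_h=h(\delta,y)$.
- For the exit form: $\ell_h=e$ and $Q_h=0$.

In each case $Q_h=O(\|\delta\|\,\|z-\sigma\|)$. The contribution of $h$ is
$$(\lambda\ell_h+Q_h)\big((2\lambda-1)\ell_h+2Q_h\big)\ \ge\ \tfrac38\ell_h^2-3|\ell_hQ_h|\ \ge\ \tfrac14\ell_h^2-18Q_h^2 .$$

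**Using regularity.** We claim that $\delta\mapsto(\nabla R_j(p^*)\cdot\delta)_j$ is injective on $\{s(\delta)=0\}$. Let $\delta$ be in the kernel. The first group of forms gives $\delta_{i^+}+\delta_{i^-}=\delta_0$ for all $i$. Together with $s(\delta)=0$, this gives $\delta_0=0$. So $\delta$ is the image of some $\xi\in\mathbb R^k$ under the linear part of $\operatorname{enc}$. The second group gives $Dg(x)\xi=0$, and hence $\xi=0$.

It follows that $\|\delta\|^2=O(\sum_h\ell_h^2)$. For $z$ close enough to $\sigma$, we get $18\sum_hQ_h^2\le\frac18\sum_h\ell_h^2$, and so
$$D\ \ge\ \tfrac18\sum_h\ell_h^2+2\sum_jM_j(y)^2 .$$

Suppose the right-hand side is zero. Then $\delta=0$ and $e=0$, all $M_j(y)$ vanish, and the link forms vanish at $(p^*,y)$. A nonzero $y$ would encode some $w\in W$ with $\pi(w)=\pi(x)$, which is impossible. So $y=0$ and $z=\sigma$. ∎

**Corollary 1 (restated).** *For fixed $m\ge4$, IsESS and IsLSS are $\forall\mathbb R$-complete.*

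*Proof.* Membership is Proposition 1. Deciding whether a quadratic system has a zero in the unit ball is $\exists\mathbb R$-complete [Schaefer, 2009]. Add a slack variable and the equation of the unit sphere. This shows that deciding $W=\emptyset$ is $\forall\mathbb R$-hard.

Take $n=k=0$ and the empty system $g$. There is one resident action. By Lemmas 3 and 4, it is an LSS if $W=\emptyset$, and it is not an ESS otherwise. ∎

### C.2 On Regular Witnesses

Let $q$ be as in Lemma 2. Then $\Omega$ is open in $\mathbb R^n$, and all real zeros of $q$ lie in $W$. For $x\in[-1,1]^n$ and $w\in\mathbb R^N$, define
$$f(x,w)=\|x-\pi(w)\|^2+\sum_jq_j(w)^2,\qquad \gamma(x)=\min_{w\in\mathbb R^N}f(x,w).$$

The circle equations make $f$ coercive in $w$, so the minimum exists. Every minimizer satisfies $f(x,w)\le f(x,0)\le B_0$, where $B_0:=n+\sum_jq_j(0)^2$. By the circle equations again, it satisfies $\|w\|^2\le N(1+B_0)$. Thus $\gamma$ is continuous on the cube, and it is positive exactly on $\Omega$.

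Put $B=n+(n+1)N(1+B_0)+1$. For $\alpha\in\mathbb R^n$, let $Z_\alpha$ be the set of points
$$z=(x,\ w^0,\dots,w^n,\ \theta_0,\dots,\theta_n,\ \rho)$$
that satisfy
$$
\begin{gathered}
\nabla_wf(x,w^i)=0,\qquad f(x,w^i)=f(x,w^0)\qquad(0\le i\le n),\\
\sum_i\theta_i^2=1,\qquad \sum_i\theta_i^2\,\nabla_xf(x,w^i)+\alpha=0,\qquad\|z\|^2=B .
\end{gathered}\tag{3}
$$
This set is compact. Let $H_\alpha(z)$ be the sum of the squared residuals of (3). It is a polynomial in $(z,\alpha)$ of degree at most 8, and it can be written down in polynomial time.

**Lemma 6.** *(a) If $\Omega\ne\emptyset$, then $\pi(Z_\alpha)$ meets $\Omega$ for all sufficiently small $\alpha$. (b) The set $\pi(Z_\alpha)$ is finite for all $\alpha$ in a dense subset of $\mathbb R^n$.*

*Proof.* (a) Let $x$ maximize $\gamma(x)+\alpha\cdot x$ over the cube. If $2\sqrt n\,\|\alpha\|<\max\gamma$, then $\gamma(x)>0$. So $x\in\Omega$, and $x$ is an interior point.

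Let $Y$ be the compact set of minimizers of $f(x,\cdot)$. By Danskin's [1966] theorem, the derivative of the objective at $x$ in a direction $v$ is
$$\min_{w\in Y}\ (\nabla_xf(x,w)+\alpha)\cdot v .$$
This is nonpositive for every $v$. By separation, $0$ lies in the convex hull of $\{\nabla_xf(x,w)+\alpha:w\in Y\}$. Carathéodory's theorem gives points $w^0,\dots,w^n\in Y$ and weights $\theta_i^2$ as in (3). The choice of $B$ leaves room for a real $\rho$.

(b) The semialgebraic set $\{(z,\alpha):z\in Z_\alpha\}$ is a finite union of smooth semialgebraic manifolds [Bochnak et al., 1998, Section 2.9]. On one of them, let $t=f(x,w^0)$. The first line of (3) gives
$$dt=\nabla_xf(x,w^i)\cdot dx\qquad\text{for each } i.$$
Averaging with the weights $\theta_i^2$ gives $dt=-\alpha\cdot dx$. Taking the exterior derivative gives $\sum_jd\alpha_j\wedge dx_j=0$.

So the differential of the map $(z,\alpha)\mapsto(x,\alpha)$ sends each tangent space to an isotropic subspace of the symplectic space $\mathbb R^{2n}$. Such a subspace has dimension at most $n$. Hence the semialgebraic set $\{(x,\alpha):x\in\pi(Z_\alpha)\}$ has dimension at most $n$. The points $\alpha$ over which its fiber is infinite therefore form a set of dimension less than $n$. ∎

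Call a set *dense near $0$* if it is dense in some neighborhood of the origin. The next lemma replaces generic small parameters by explicit ones.

**Lemma 7.** *Let $\Xi(\alpha,\beta)$ be a formula with two quantifier blocks, whose atoms are integer polynomials of degree at most 8. One can compute in polynomial time an integer $r$, written in unary, with the following property. Suppose that for each $\alpha$ in a set dense near $0$, the set $\{\beta:\Xi(\alpha,\beta)\}$ is dense near $0$. Then $\Xi$ holds at the point $(\alpha^*,\beta^*)$ whose $i$-th coordinate is $2^{-2^{ri}}$.*

*Proof.* Let $L$ be the length of $\Xi$, and let $d$ be the number of its free variables. We use quantifier elimination [Basu et al., 2006, Theorem 14.16]. For an absolute constant $c$, the formula $\Xi$ is equivalent to a Boolean combination of sign conditions on finitely many nonzero integer polynomials, whose degrees and coefficient bit lengths are at most $E=2^{L^c}$.

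Order exponent vectors lexicographically, comparing the last coordinate first. The *lowest coefficient* of a polynomial is the coefficient of its least monomial in this order.

Consider the point $(2^{-K},2^{-K^2},\dots,2^{-K^d})$ with $K\ge4E$. Among monomials of degree at most $E$, a later one is smaller at this point than an earlier one by a factor of at least $2^{K/2}$. Suppose also that
$$K/2>E+d\log_2(E+1).$$
Then each of our polynomials has the sign of its lowest coefficient at this point. Both conditions hold for $K=2^r$ with $r$ polynomial in $L$, and the point is then $(\alpha^*,\beta^*)$.

It remains to find a point that satisfies $\Xi$ and has the same signs. The estimate above, with $K\to\infty$, shows the following. For finitely many nonzero real polynomials, the set where each has the sign of its lowest coefficient is open and has $0$ in its closure.

View each of our polynomials as a polynomial in $\beta$. Its lowest coefficient is then a polynomial in $\alpha$. Choose $\alpha$ in the given dense set so that each of these polynomials in $\alpha$ has the sign of its own lowest coefficient. With $\alpha$ fixed, choose $\beta$ in the same way from $\{\beta:\Xi(\alpha,\beta)\}$. All signs at $(\alpha,\beta)$ agree with those at $(\alpha^*,\beta^*)$. ∎

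**Proposition 3 (restated).** *One can compute a quadratic system $g$ that has a regular zero in $[-1,1]^k$ above $\Omega$ whenever $\Omega\neq\emptyset$.*

*Proof.* Let $\Xi(\alpha,\beta)$ say that there is a point $z$ with
$$\|z\|^2\le B+1,\qquad \pi(z)\in\Omega,\qquad\nabla H_\alpha(z)+\beta=0,\qquad\nabla^2H_\alpha(z)\text{ nonsingular}. \tag{4}$$
Membership in $\Omega$ and nonsingularity are universal statements. So $\Xi$ is an $\exists\forall$ formula of polynomial length and of degree at most 8. Compute $r$ from Lemma 7.

**Generic tilts work.** Assume $\Omega\ne\emptyset$. Take any $\alpha$ for which both parts of Lemma 6 apply. Such $\alpha$ are dense near $0$. Pick $x^*\in\pi(Z_\alpha)\cap\Omega$ and let
$$C=\{z\in Z_\alpha:\pi(z)=x^*\}.$$
Since $\pi(Z_\alpha)$ is finite, both $C$ and $Z_\alpha\setminus C$ are compact. A small compact neighborhood $U$ of $C$ therefore avoids $Z_\alpha\setminus C$, and its points satisfy the first two conditions of (4).

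The function $H_\alpha$ vanishes on $C$ and has a positive minimum on the boundary of $U$. For all small $\beta$, the function $H_\alpha(z)+\beta\cdot z$ thus attains its minimum over $U$ at an interior point. There, $\nabla H_\alpha(z)+\beta=0$. By Sard's theorem, $-\beta$ is a regular value of $\nabla H_\alpha$ for almost all $\beta$, and then the Hessian is nonsingular. So the hypothesis of Lemma 7 holds, and $\Xi(\alpha^*,\beta^*)$ is true.

**The system.** The variables of $g$ are $z$, listed first, and two auxiliary groups. There are three groups of equations.

1. The equations $c_0=\frac12$ and $c_{t+1}=c_t^2$, for $t<rd$, where $d$ is the dimension of $(\alpha,\beta)$. The coordinates of $\alpha^*$ and $\beta^*$ are the variables $c_{ri}$.
2. For each monomial of degree 2 to 7 in $(z,\alpha^*)$, a new variable and an equation that defines it as the product of a monomial of lower degree and one variable.
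3. The equations $\nabla H_{\alpha^*}(z)+\beta^*=0$, which are now linear.

This system is quadratic and has polynomial size. A point $z$ as in (4) extends uniquely to a zero of it.

Consider a vector in the kernel of the Jacobian at this zero. By group 1, its $c$-part is zero. By group 2, its monomial part is determined by its $z$-part $v$ through the chain rule. Group 3 then reads $\nabla^2H_{\alpha^*}(z)\,v=0$. So $v=0$, and the zero is regular.

All coordinates of this zero are at most $(B+1)^7$ in absolute value, and the first $n$ form a point of $\Omega$. Rescale all the other variables by $(B+1)^7$. This preserves regularity and moves the zero into $[-1,1]^k$. ∎

**Theorem 2 (restated).** *For fixed $m\ge4$, ∃LSS is $\exists\forall\mathbb R$-complete, and it is $\exists\forall\mathbb R$-hard to distinguish partnership games with an LSS from those with no ESS.*

*Proof.* Membership is Proposition 1. Take $q$ from Lemma 2 and $g$ from Proposition 3. If $\Omega\ne\emptyset$, then $\Gamma(g,q)$ has an LSS by Lemma 4. If $\Omega=\emptyset$, then it has no ESS by Lemma 3, and hence no LSS. ∎

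## D On Section 5

In this appendix $m=3$. For a strategy $\sigma$ and a direction $v$, we use the expansion
$$u(v;\sigma+\varepsilon v,\sigma+\varepsilon v)=u(v;\sigma,\sigma)+2\varepsilon\,u(v;v,\sigma)+\varepsilon^2u(v;v,v). \tag{5}$$
The strategy $\sigma$ is an ESS if and only if, for each $v=\tau-\sigma\ne0$ with $\tau\in\Delta(S)$, the right-hand side has a first nonzero coefficient and this coefficient is negative. We write $\mathbf e_i$ for the pure strategy $i$.

**Lemma 5 (restated).** *With three players, every ESS is an LSS.*

*Proof.* Let $\sigma$ be an ESS, and put $F(v)=2u(v;v,\sigma)+u(v;v,v)$. We must show that $u(v;\sigma,\sigma)+F(v)<0$ for all small nonzero $v$ in the closed cone $C$ of feasible directions at $\sigma$.

By (5), $\sigma$ is a best response to itself. Let $I$ be the set of actions that are not best responses to $\sigma$, and let $C_0=\{v\in C:v_i=0\text{ for all }i\in I\}$.

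First let $v\in C_0$ be nonzero. Then $u(v;\sigma,\sigma)=0$ and $u(v;v,\sigma)\le0$. If $u(v;v,v)<0$, then $F(v)<0$. On the compact set of unit vectors in $C_0$ with $u(v;v,v)\ge0$, the ESS condition makes $u(v;v,\sigma)$ negative, and hence bounded away from zero. So $F(v)<0$ for all small nonzero $v\in C_0$.

For general $v\in C$, write $v=v'+v''$ with $v''=\sum_{i\in I}v_i(\mathbf e_i-\sigma)$. Then $v'\in C_0$, and there is a constant $\kappa>0$ such that
$$u(v;\sigma,\sigma)\le-\kappa\|v''\|,\qquad F(v)=F(v')+O(\|v\|\,\|v''\|).$$
For small $v\neq0$, the sum is at most $F(v')-\frac\kappa2\|v''\|$, which is negative. ∎

Fix a nonempty set $T\subseteq S$ and a rational basis of $\mathcal T=\{v\in\mathbb R^T:\sum_iv_i=0\}$. Let $A(z)$ be the symmetric matrix of the quadratic form $v\mapsto-u(v;v,z)$ on $\mathcal T$. It depends linearly on $z$.

A *certificate for $T$* is a triple $(x,\lambda,Y)$ with $x\in\Delta(T)$, $\lambda\ge0$, $Y\succeq0$ and $\lambda+\operatorname{tr}Y=1$, such that
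$$\lambda A(x)\succeq0\qquad\text{and}\qquad\lambda\,u(\mathbf e_i-x;x,x)+\langle Y,A(\mathbf e_i)\rangle\le0\quad\text{for all }i\in T. \tag{6}$$

**Lemma 8.** *Every $T$ has a certificate. If $\sigma$ is an ESS with support $T$, then every certificate for $T$ has $x=\sigma$.*

*Proof.* The case $|T|=1$ is trivial, with $\lambda=1$. So let $|T|\ge2$.

**Existence.** Let $K=\{z\in\Delta(T):A(z)\succeq0\}$. Suppose first that $K$ is empty. Then $\min_Y\langle Y,A(z)\rangle<0$ for all $z\in\Delta(T)$, where $Y$ ranges over positive semidefinite matrices of trace one. The minimax theorem gives one $Y$ that works for all $z$. Take $\lambda=0$ and any $x$.

Otherwise $K$ is nonempty, compact and convex. A continuous vector field on such a set has a solution to its variational inequality [Hartman and Stampacchia, 1966]. So there is $x\in K$ with
$$u(z-x;x,x)\le0\qquad\text{for all }z\in K.$$
Hence no $z\in\Delta(T)$ has both $A(z)\succ0$ and $u(z-x;x,x)>0$. This means that
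$$\max_{z\in\Delta(T)}\ \min_{\lambda,Y}\ \big[\lambda\,u(z-x;x,x)+\langle Y,A(z)\rangle\big]\le0,$$
where $\lambda\ge0$, $Y\succeq0$ and $\lambda+\operatorname{tr}Y=1$. The bracket is affine in $z$ and linear in $(\lambda,Y)$. The minimax theorem gives a pair $(\lambda,Y)$ that satisfies (6).

**Uniqueness.** Let $\sigma$ be an ESS with support $T$, and let $v\in\mathcal T$ be nonzero. Both $v$ and $-v$ are feasible directions. So (5) is negative for small $\varepsilon>0$ and positive for small $\varepsilon<0$. A polynomial of degree at most two can change sign only at a simple root. Thus $u(v;\sigma,\sigma)=0$ and $u(v;v,\sigma)<0$. In particular, $A(\sigma)\succ0$.

Averaging the inequalities in (6) with the weights $\sigma_i$ gives
$$\lambda\,u(\sigma-x;x,x)+\langle Y,A(\sigma)\rangle\le0 .$$
If $\lambda=0$, then $Y\ne0$ and the left-hand side is positive. So $\lambda>0$. This gives $A(x)\succeq0$ and $u(\sigma-x;x,x)\le0$. With $v=x-\sigma$, we obtain
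$$0\ \ge\ u(v;\sigma,\sigma)-u(v;x,x)\ =\ -u(v;v,x)-u(v;v,\sigma).$$
The right-hand side is the quadratic form of $A(x)+A(\sigma)\succ0$ evaluated at $v$. Hence $v=0$. ∎

**Theorem 3 (restated).** *For $m=3$, ∃ESS and ∃LSS are in $\exists^{\mathrm D}\forall\mathbb R$.*

*Proof.* By Lemma 5 it suffices to treat ∃ESS. We claim that the game has an ESS if and only if

> there is a nonempty $T\subseteq S$ such that, for every certificate $(x,\lambda,Y)$ for $T$, the strategy $x$ is an ESS.

If an ESS exists, take $T$ to be its support and apply the second part of Lemma 8. Conversely, the first part supplies a certificate, and its strategy $x$ is an ESS.

The set $T$ is a Boolean guess. A matrix is positive semidefinite exactly when it equals $JJ^{\top}$ for some square matrix $J$. So the two semidefiniteness conditions in the premise become polynomial equations in additional universally quantified variables. By (5), the conclusion is a universal statement about $\tau$ with a quantifier-free condition on three coefficients. For each $T$, the statement is therefore a universal sentence of polynomial length. ∎
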